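\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Min}{minimize}

\begin{document}
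\title{Exact robustness exponents of block $\ell_1$-analysis\\ and nuclear norm minimizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $\ell_1$-analysis minimization recovers a signal uniquely from exact data, then its error under noise of size $\delta$ is $O(\delta)$. This implication fails for the group Lasso, isotropic total variation, and the nuclear norm. This paper determines what replaces it. For every block $\ell_1$-analysis model with a unique solution, the worst-case error has exact order $\delta^\alpha$ with $\alpha=2^{d-1}/(2^d-1)$, where the integer $d\ge1$ is determined by the dual certificates. Every $d$ occurs, already for isotropic total variation. For the nuclear norm, we give an explicit necessary and sufficient condition for the linear rate, and we show that the possible exponents are exactly $1$ and the rational numbers in $(0,2/3]$. For the ordinary $\ell_1$ models, we find the best constants at small noise. We also show that deciding whether a block analysis model has the linear rate is coNP-hard.
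\end{abstract}

\section{Introduction}
Two questions are asked of a convex recovery model: does it return the signal when the data are exact, and how large is its error when they are not? For $\ell_1$-synthesis and $\ell_1$-analysis minimization, Zhang, Yan and Yin \cite{ZYY} answered both with one dual certificate condition. The condition is equivalent to solution uniqueness, and it implies an error of $O(\delta)$ at noise level $\delta$.

The two questions separate once absolute values are replaced by Euclidean norms of blocks. In that setting, Fadili, Nghia and Tran \cite{FNT} proved that uniqueness implies an error of $O(\delta^{1/2})$. Nghia, Pham and Vo \cite{NPV} showed that it does not imply $O(\delta)$. They characterized the linear rate by a tangent cone to a nonconvex set and derived explicit sufficient conditions. They left open the gap between those conditions and the linear rate for isotropic total variation, and they left the nuclear norm to future work.

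This paper establishes the following results, with no rank or normalization assumptions on the matrices.
\begin{itemize}
\item For every block $\ell_1$-analysis model, we find the exact order of the worst-case error. Its exponent is one of
\[
1,\quad \tfrac23,\quad \tfrac47,\quad \tfrac8{15},\quad \tfrac{16}{31},\quad\dots,
\]
and one condition on the certificates decides which. Thus the bound $O(\delta^{1/2})$ is never sharp for a given problem, although no larger exponent holds for all problems.
\item For the nuclear norm, we give an explicit necessary and sufficient condition for the linear rate, and we determine the set of all exponents.
\item For scalar blocks, the setting of \cite{ZYY}, we obtain the best robustness constants at small noise.
\end{itemize}

Sections~\ref{sec:form} and~\ref{sec:main} set up the problem and state the results. Section~\ref{sec:rel} compares them with earlier work, and Section~\ref{sec:ver} concerns verification. Sections~\ref{sec:p1}--\ref{sec:p3} contain the proofs.

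\section{Problem Formulation}\label{sec:form}

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_\op$ for the spectral norm, and $\|\cdot\|_*$ for the nuclear norm. For a matrix $X$, let $|X|=(X^TX)^{1/2}$. The letters $c,C$ denote positive constants that may depend on the problem and change between occurrences. We write $f\asymp g$ if $cg\le f\le Cg$ for all small positive arguments.

\subsection{Problem formulations}
A signal $x^*$ is observed through $b=\Phi x^*+w$, where $\Phi$ is a linear map into $\RR^m$ and $\|w\|\le\delta$. We consider
\begin{subequations}
\begin{align}
&\Min_x\ R(x)\quad\text{subject to }\Phi x=b,\label{a}\\
&\Min_x\ \|\Phi x-b\|^2+\lambda R(x),\qquad \lambda=C_0\delta,\label{b}\\
&\Min_x\ R(x)\quad\text{subject to }\|\Phi x-b\|\le\delta,\label{c}
\end{align}
\end{subequations}
where $C_0>0$ is fixed, for two kinds of regularizers.

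In the \emph{block case}, $\Psi=[\Psi_1,\dots,\Psi_l]$ is any matrix split into column blocks, and $R(x)=\sum_i\|\Psi_i^Tx\|$. Vectors $y=(y_1,\dots,y_l)$ are split in the same way, and $\mathbb B=\{y:\|y_i\|\le1\text{ for all }i\}$. Scalar blocks give $\ell_1$-analysis, $\Psi=\Id$ gives the group Lasso, and the discrete gradient gives isotropic total variation.

In the \emph{nuclear case}, $x$ is a real matrix, $R(x)=\|x\|_*$, $\Psi=\Id$, and $\mathbb B=\{y:\|y\|_\op\le1\}$.

Let $E_a(\delta)$, $E_b(\delta)$, $E_c(\delta)$ be the suprema of $\|x-x^*\|$ over all $\|w\|\le\delta$ and all solutions $x$ of \eqref{a}, \eqref{b}, \eqref{c}, respectively. \emph{Throughout, $x^*$ solves \eqref{a} for $w=0$, and $R(x^*)>0$.} We call $x^*$ \emph{unique} if it is the only such solution. If it is not unique, then $E_a$ does not tend to zero.

Define
\[
W=\{y:\Psi y\in\Img\Phi^T\},\qquad \cY=W\cap\mathbb B .
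\]
We say that $y$ \emph{certifies} $x$ if $y\in\cY$ and $\ip{\Psi y}{x}=R(x)$. Let $\cM$ be the set of all $x$ that solve \eqref{a} for $b=\Phi x$. By the optimality conditions, $x\in\cM$ if and only if some $y$ certifies $x$. The \emph{gap} of $y$ and the set of \emph{certificates} of $x^*$ are
\[
g(y)=R(x^*)-\ip{\Psi y}{x^*},\qquad \cB=\{y\in\cY:g(y)=0\}.
\]
For $y\in W$, let $\beta(y)$ be the vector in $\Img\Phi$ with $\Phi^T\beta(y)=\Psi y$, and put $L=\max_{y\in\cY}\|\beta(y)\|$.

\begin{definition}
The signal $x^*$ has \emph{exponent} $\alpha$ if $E_a(\delta)\asymp E_c(\delta)\asymp\delta^\alpha$, if $E_b(\delta)=O(\delta^\alpha)$ for every $C_0>0$, and if $E_b(\delta)\asymp\delta^\alpha$ for every $C_0<2/L$.
\end{definition}

\subsection{Geometry}
The set $\cB$ is the face of $\cY$ exposed by the signal, and noise tilts the exposing functional. Suppose that moving a distance $t$ away from this face costs a gap of $t^{1/\theta}$. The tilt gains $\delta t$, so the new dual solution has a gap of order $\delta^{1/(1-\theta)}$. We will show that the primal error is governed by the square root of this gap, which gives the exponent $1/(2-2\theta)$. The main task is to find $\theta$ exactly. In analysis models, the distance must be measured after applying $\Psi$, because noise does not act on $\Ker\Psi$.

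\section{Main Conditions and Results}\label{sec:main}

\subsection{Main conditions}
\paragraph{Block case.} Let
\[
I=\{i:\Psi_i^Tx^*\ne0\},\qquad A=\{i:\|y_i\|=1\text{ for all }y\in\cB\}\supseteq I .
\]
Since $\cB$ is convex and Euclidean balls are strictly convex, all certificates have the same block $e_i$ at each $i\in A$. For $i\in I$, $e_i$ is the direction of $\Psi_i^Tx^*$. By averaging, we fix $\bar y\in\cB$ and $\gamma\in(0,1]$ with $\|\bar y_i\|\le1-\gamma$ for all $i\notin A$.

\begin{condition}\label{c1}
(1) If $\Phi h=0$, $\Psi_i^Th\in\RR e_i$ for $i\in I$, and $\Psi_i^Th=0$ for $i\notin I$, then $h=0$.

(2) Some $v\in W$ satisfies $\ip{e_i}{v_i}=0$ for $i\in I$ and $\ip{e_i}{v_i}<0$ for $i\in A\setminus I$.
\end{condition}

For scalar blocks, part (2) forces $A=I$, since $\bar y+tv$ is then a certificate for small $t>0$. In that case Condition~\ref{c1} is the condition of \cite{ZYY}.

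Starting from $A_0=I$, define for $k\ge1$
\begin{align*}
K_k&=\{u\in W:\ u_i=0\ (i\in A_{k-1}),\ \ \ip{e_i}{u_i}\le0\ (i\in A)\},\\
A_k&=\{i\in A:\ \ip{e_i}{u_i}=0\text{ for all }u\in K_k\},\\
\cB_k&=\{y\in\bar y+K_k:\ \|y_i\|\le1\ (i\notin A)\}.
\end{align*}
The cones $K_k$ are polyhedral, the sets $A_k$ increase, and $\cB_1\supseteq\cB_2\supseteq\dots\supseteq\cB$. In $\cB_k$, the ball constraints on $A\setminus A_{k-1}$ are relaxed to their tangent half-spaces. None of these sets depends on the choice of $\bar y$.

\begin{condition}[of order $k$]\label{c2}
$\Psi\cB_k=\Psi\cB$.
\end{condition}

\paragraph{Nuclear case.} We use capital letters for matrices. Let $X^*$ have rank $r$. Choose $\bar Y\in\cB$ with the fewest singular values equal to $1$, and let $\bar r\ge r$ be their number. In suitable orthonormal bases,
\[
X^*=\diag(\sigma_1,\dots,\sigma_r,0),\qquad \bar Y=\diag(\Id_{\bar r},\Sigma),\qquad \gamma:=1-\|\Sigma\|_\op>0 .
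\]
Let $\cL_k$ be the space of matrices whose first $k$ rows and first $k$ columns vanish. Let $\sym U$ be the symmetric part of the leading $\bar r\times\bar r$ submatrix of $U$. For $Y\in\cB$, put
\[
T(Y)=\{H:\ S=Y^TH\text{ is symmetric},\ \ H=YS,\ \ v^TSv\ge0\text{ for }v\in\Ker X^*\}.
\]
For example, $T(\bar Y)$ consists of the matrices $\diag(S,0)$, where $S$ is symmetric of size $\bar r$ and its trailing block of size $\bar r-r$ is positive semidefinite.

\begin{condition}\label{c3}
(1) $\Ker\Phi\cap T(Y)=\{0\}$ for every $Y\in\cB$.

(2) Every $U\in W\cap\cL_r$ with $\sym U\preceq0$ belongs to $\cL_{\bar r}$.
\end{condition}

\subsection{Main results}
\begin{theorem}[Block case]\label{t1}
The signal $x^*$ is unique if and only if Condition~\ref{c1} holds. In that case, let $d\ge1$ be the least order at which Condition~\ref{c2} holds. Then $d\le|A\setminus I|+1$, and $x^*$ has exponent
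\[
\alpha_d=\frac{2^{d-1}}{2^d-1}.
\]
Each of the three errors is at most $C(\delta^{\alpha_d}+\delta)$ for all $\delta>0$. Every $d\ge1$ occurs, both for the group Lasso and for isotropic total variation.
\end{theorem}

In particular, a unique signal is recovered at the linear rate if and only if $\Psi\cB_1=\Psi\cB$. Otherwise its worst-case error is at least $c\,\delta^{2/3}$.

\begin{remark}
For scalar blocks, $A=I$ and so $d=1$. This gives the linear bounds of \cite[Theorem 2]{ZYY} without the three assumptions made there, together with matching lower bounds. The excluded case $R(x^*)=0$ is elementary. There $R(x-x^*)\le L\|\Phi(x-x^*)\|$ on $\cM$, so uniqueness gives the linear upper bounds.
\end{remark}

\begin{remark}
The bound also covers approximately sparse signals. If $b=\Phi x^\circ+w$ for an arbitrary $x^\circ$, then every solution of \eqref{c} lies in $\cM$. It is therefore within $\|x^\circ-x^*\|+C(\eps^{\alpha_d}+\eps)$ of $x^\circ$, where $\eps=2\delta+\|\Phi(x^\circ-x^*)\|$.
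\end{remark}

\begin{theorem}[Nuclear case]\label{t2}
A unique $X^*$ has a rational exponent $\alpha\in(0,1]$.
\begin{enumerate}
\item[1)] If Condition~\ref{c3} holds, then $X^*$ is unique and $\alpha=1$.
\item[2)] If $X^*$ is unique and part (1) fails, then $\alpha\le1/2$.
\item[3)] If part (1) holds and part (2) fails, then $X^*$ is unique and $\alpha\le2/3$.
\item[4)] Every rational number in $(0,2/3]$ is the exponent of some problem.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) must be tested at every certificate. Take $X^*=\diag(1,0)$, and let $\Ker\Phi$ be spanned by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Part (2) holds, and part (1) holds at $\bar Y=X^*$, but part (1) fails at $Y=\Id$. We do not give a formula for the nuclear exponent of a general problem when it is below $1$.
\end{remark}

For scalar blocks, we can describe the errors themselves. Let $\mathcal P$ be the set of pairs $(h,\beta)$ for which some $y\in\cB$ satisfies $\Phi^T\beta=\Psi y$ and $y_i\Psi_i^Th=|\Psi_i^Th|$ for all $i\notin I$. Here $\beta\neq0$, because $\ip{\beta}{\Phi x^*}=R(x^*)$.

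\begin{theorem}[Best constants for scalar blocks]\label{t3}
Assume that all blocks are scalar and Condition~\ref{c1} holds. For all small $\delta$, the sets of errors $x-x^*$ that \eqref{b} and \eqref{c} produce under $\|w\|\le\delta$ are exactly $\delta\cH_b$ and $\delta\cH_c$, where
\begin{align*}
\cH_b&=\{h:\ \|\Phi h+C_0\beta/2\|\le1\text{ for some }(h,\beta)\in\mathcal P\},\\
\cH_c&=\{h:\ \|\Phi h+\beta/\|\beta\|\,\|\le1\text{ for some }(h,\beta)\in\mathcal P\}.
\end{align*}
Both sets are bounded. In any seminorm, the best small-noise constants are therefore the suprema of that seminorm over $\cH_b$ and $\cH_c$.
\end{theorem}

\begin{remark}
The gain can be arbitrarily large. For $\Psi=\Id$, $\Phi=[1,\,1-\eta]$ with $0<\eta<1$, and $x^*=(1,0)$, we have $\cH_c=[-2,0]\times\{0\}$, so the best constant is $2$. The constant $C_2$ of \cite{ZYY} and the descent cone constant of \cite{CRPW} both exceed $2/\eta$.
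\end{remark}

\section{Related Works}\label{sec:rel}

\subsection{Previous uniqueness conditions}
For $\ell_1$-synthesis, the certificate condition goes back to Fuchs \cite{Fuchs}. Its necessity and its link with the linear rate were proved in \cite{GSH}, and \cite{ZYY} treats the analysis case. Uniqueness in the block case is characterized in \cite{FNT}, and for general composite regularizers in \cite{NPVV}. The uniqueness statement in Theorem~\ref{t1} is a reformulation of those results and is not new. We prove it because the vector $v$ in Condition~\ref{c1} is used in our lower bound.

\subsection{Previous robustness conditions}
The classical sufficient conditions for the linear rate \cite{Gra,CRPW} force $x^*$ to be a sharp minimizer \cite{FNT}. Beyond sharp minimizers, the closest work is \cite{NPV}. It proves that the linear rate holds if and only if $\Ker\Phi$ meets the tangent cone to $\cM$ at $x^*$ only at zero; see also \cite{NPVV}. That criterion applies to all continuous convex regularizers. It does not compute the cone, and it gives no rate when it fails. The case $d=2$ of our example in Section~\ref{sec:ex} is the counterexample of \cite{NPV}, whose exponent is thus $2/3$.

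In the nuclear case, the cones $T(Y)$ appear in \cite{FNP}. There, $\Ker\Phi\cap T(Y)=\{0\}$ for \emph{some} certificate is shown to characterize quadratic growth, which gives the rate $O(\delta^{1/2})$ by \cite{FNT}. That part (1) of Condition~\ref{c3} is necessary for the linear rate also follows from \cite{NPV}. To our knowledge, part (2), the sufficiency of Condition~\ref{c3}, and the two classifications of exponents are new.

The chain $A_k$ is a form of facial reduction \cite{BW}. Error bounds with exponent $2^{-k}$ are known for convex quadratic systems \cite{WP} and for semidefinite systems \cite{Sturm}, and Lemma~\ref{l:eb} follows their pattern. Those results are upper bounds. What we add is the exact exponent for every instance, after projection by $\Psi$, and its transfer to the primal error. The matrices in Section~\ref{sec:nex} use the idea of mediated sets \cite{Rez}.

\section{Verifying the Conditions}\label{sec:ver}
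In the block case, $A$ is found by minimizing each $\|y_i\|$ over $\cB$, which is a convex program. Once $A$ and the vectors $e_i$ are known, Condition~\ref{c1} and the sets $A_k$ require only linear algebra and linear programs.

\begin{proposition}
We have $\cB_k=\cB$ if and only if $u_i=0$ for all $u\in K_k$ and all $i\in A$. The least such $k$ is an upper bound on $d$, and it equals $d$ if $\Ker\Psi=\{0\}$.
\end{proposition}
\begin{proof}
If $u\in K_k$ and $u_i\ne0$ for some $i\in A$, then $\bar y+tu\in\cB_k\setminus\cB$ for small $t>0$. If there is no such $u$, then every $y\in\cB_k$ has $y_i=e_i$ on $A$, so $y\in\cB$. The last sentence follows from the definition of $d$.
\end{proof}

Hence linear programs give the exact exponent of the group Lasso. For general $\Psi$, no efficient test exists unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}
Given integer $\Phi,\Psi,x^*$ for which $x^*$ is unique, it is coNP-hard to decide whether $x^*$ has exponent $1$.
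\end{proposition}
\begin{proof}
Take a graph with $n\ge2$ vertices, signed incidence matrix $D$, and maximum cut $\kappa$. Then $\|Dv\|_1\le2\kappa\|v\|_\infty$, with equality at some $\varsigma\in\{\pm1\}^n$. Deciding whether $\kappa\le k$ for a given integer $k\ge1$ is coNP-complete \cite{GJS}.

Let $x=(\tau,u,a,s,v)$ with $u,v\in\RR^n$ and $\tau,a,s\in\RR$. Put $\Phi x=(\tau,u)$, $x^*=(1,0,0,0,0)$, and
\[
R(x)=\|(\tau-a,a)\|+\|(a,v)\|+\|D(u-v)\|_1+k\sum_j(|v_j-s|+|v_j+s|)+2k(n-1)|\tau-s|.
\]
Since $|v_j-s|+|v_j+s|=2\max(|v_j|,|s|)$, the function $\Delta(x)=R(x)-(1+2k(n-1))\tau$ satisfies
\begin{equation}\label{hard}
\Delta(x)\ge\big[\|(\tau-a,a)\|-(\tau-a)\big]+\big[\|(a,v)\|-a\big]+\|D(u-v)\|_1+2k\max(\|v\|_\infty,|s|).
\end{equation}
Let $\tau>0$. If $u=0$ or $\kappa\le k$, this gives $\Delta(x)\ge\|Du\|_1$, with equality exactly when $a$, $v$ and $s$ vanish. So $x^*$ is always unique, and $\kappa\le k$ implies $E_a(\eps)=\eps$ for $\eps<1$.

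Now let $\kappa>k$, $\tau=1$ and $u=\eps\varsigma$. The point with $a=\eps^{2/3}$, $s=\eps$, $v=u$ has $\Delta=2k\eps+O(\eps^{4/3})$. At any feasible point, the last two terms of \eqref{hard} sum to at least
\[
2\kappa(\eps-\|v\|_\infty)_++2k\|v\|_\infty\ge2k\eps+2\big|\eps-\|v\|_\infty\big|.
\]
A solution therefore has $\|v\|\ge\eps/2$ and $\|(a,v)\|-a=O(\eps^{4/3})$ for small $\eps$. From $\|v\|^2=(\|(a,v)\|-a)(\|(a,v)\|+a)$ we get $\|(a,v)\|\ge c\eps^{2/3}$. So the exponent is not $1$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec:p1}

\subsection{Two lemmas for both cases}
Write $p=\Phi(x-x^*)$. If $y$ certifies $x$ and $\hat y\in\cB$, then $\ip{\beta(\hat y)}{p}\le R(x)-R(x^*)\le\ip{\beta(y)}{p}$. Also $\ip{\Psi(y-\hat y)}{x}\ge0$. Hence
\begin{equation}\label{basic}
|R(x)-R(x^*)|\le L\|p\|,\qquad g(y)\le\ip{\Psi(y-\hat y)}{x-x^*}=\ip{\beta(y)-\beta(\hat y)}{p}.
\end{equation}

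\begin{lemma}\label{l:exp}
A unique $x^*$ has a rational exponent $\alpha\in(0,1]$. Each of the three errors is at most $C(\delta^\alpha+\delta)$ for all $\delta>0$.
\end{lemma}
\begin{proof}
\emph{Model \eqref{a}.} By uniqueness, $R(x)+\|\Phi x\|$ is a norm. Then \eqref{basic} gives $E_a(\eps)\le C(1+\eps)$. Any limit of points of $\cM$ with $p\to0$ solves the noiseless problem, so $E_a(\eps)\to0$ as $\eps\to0$. The points $(1+s)x^*\in\cM$ show that $E_a(\eps)\ge c\eps$.

The function $E_a$ is semialgebraic by the Tarski--Seidenberg theorem. A semialgebraic function that is positive for small $\eps>0$ is asymptotic to $c\eps^\alpha$ for some rational $\alpha$ \cite{DM}. Thus $E_a(\eps)\asymp\eps^\alpha$ with $0<\alpha\le1$, and $E_a(\eps)\le C(\eps^\alpha+\eps)$ for all $\eps$.

\emph{Upper bounds.} Solutions of \eqref{b} and \eqref{c} lie in $\cM$. For \eqref{c}, $\|p\|\le2\delta$. For \eqref{b}, comparison with $x^*$ shows that $\rho=\|\Phi x-b\|$ obeys $\rho^2\le\delta^2+\lambda L(\rho+\delta)$, so $\rho\le\delta+\lambda L$. Hence $E_c(\delta)\le E_a(2\delta)$ and $E_b(\delta)\le E_a((2+C_0L)\delta)$.

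\emph{Lower bounds.} Let $y$ certify $x$, with $\|p\|\le\eps$ small, and let $\beta=\beta(y)$. Then $x$ solves \eqref{b} for $b=\Phi x+\lambda\beta/2$. So $E_b(\delta)\ge E_a((1-C_0L/2)\delta)$ whenever $C_0<2/L$.

For \eqref{c}, put $s=4L\eps/R(x^*)$ and $x'=(1-s)x$. The vector $y$ also certifies $x'$, and $\ip{\beta}{\Phi x}=R(x)\ge R(x^*)/2>0$. For $b=\Phi x'+\delta\beta/\|\beta\|$, every feasible $x''$ has
\[
R(x'')\ge\ip{\beta}{\Phi x''}\ge\ip{\beta}{b}-\delta\|\beta\|=R(x'),
\]
so $x'$ solves \eqref{c}. The vector $p'=\Phi(x'-x^*)=p-s\Phi x$ satisfies $\ip{p'}{\beta}\le-L\eps$ and $\|p'\|\le C'\eps$ for a constant $C'$. Therefore
\[
\|b-\Phi x^*\|^2\le\delta^2-2\delta\eps+C'^2\eps^2=\delta^2\qquad\text{for }\eps=2\delta/C'^2.
\]
This gives $E_c(\delta)\ge E_a(c\delta)/2-C\delta$, which suffices if $\alpha<1$. Finally, for $w=0$, a solution of \eqref{c} has $R(x)\le(1-\delta/\|\Phi x^*\|)R(x^*)$. So $E_c(\delta)\ge c\delta$, which covers $\alpha=1$.
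\end{proof}

The next lemma assumes the comparison
\begin{equation}\label{P}
c\sqrt{g(y)}\le\|x-x^*\|\le C\big(\sqrt{g(y)}+\|p\|\big)\quad\text{whenever $y$ certifies $x$ and $\|p\|$ is small.}
\end{equation}

\begin{lemma}\label{l:tr}
Assume that $x^*$ is unique with exponent $\alpha$ and that \eqref{P} holds. Let $0<\theta\le1/2$.
\begin{enumerate}
\item[1)] If $\dist(\Psi y,\Psi\cB)\le Cg(y)^\theta$ on $\cY$, then $\alpha\ge1/(2-2\theta)$.
\item[2)] Fix $q$ and let $\sigma=\max_{y\in\cB}\ip{\Psi y}{q}$. Suppose that for small $t>0$ there are $y(t)\in\cY$ with $\ip{\Psi y(t)}{q}\ge\sigma+ct$ and $g(y(t))\le Ct^{1/\theta}$. Then $\alpha\le1/(2-2\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) In \eqref{basic}, choose $\hat y$ with $\Psi\hat y$ nearest to $\Psi y$. Then $g(y)\le Cg(y)^\theta\|p\|$, so $\sqrt{g(y)}\le C\|p\|^{1/(2-2\theta)}$. Now apply \eqref{P}.

2) We may assume $\alpha>1/2$. Let $y_\eps$ certify a solution of \eqref{a} with $b=\Phi(x^*+\eps q)$, and put $s(y)=\ip{\Psi y}{q}-\sigma$. Then $y_\eps$ maximizes $\ip{\Psi y}{x^*+\eps q}$, and hence $\eps s(y)-g(y)$, over $\cY$. Comparing it with $y(t)$ at a small multiple $t$ of $\eps^{\theta/(1-\theta)}$ gives
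\[
s(y_\eps)\ge c\eps^{\theta/(1-\theta)}.
\]
On the other hand, \eqref{P} gives $g(y_\eps)\le C\eps^{2\alpha}$. The optimality of $y_{\eps/2}$ then yields
\[
s(y_\eps)-s(y_{\eps/2})\le2g(y_\eps)/\eps\le C\eps^{2\alpha-1}.
\]
All limit points of $y_\eps$ as $\eps\to0$ lie in $\cB$, where $s\le0$. Summing over $\eps,\eps/2,\eps/4,\dots$ gives $s(y_\eps)\le C\eps^{2\alpha-1}$. Thus $2\alpha-1\le\theta/(1-\theta)$.
\end{proof}

\subsection{Uniqueness and the comparison \eqref{P}}
In the block case, $y\in\cY$ certifies $x$ exactly when $\Psi_i^Tx=\|\Psi_i^Tx\|y_i$ for all $i$. The noiseless solutions are the feasible points certified by $\bar y$. So $x^*$ is unique if and only if there is no nonzero $h\in\Ker\Phi$ such that
\[
\Psi_i^Th=\tau_ie_i\ \ (i\in A),\qquad \tau_i\ge0\ \ (i\in A\setminus I),\qquad \Psi_i^Th=0\ \ (i\notin A).
\]
Part (1) of Condition~\ref{c1} says that there is no such $h$ with $\tau_{A\setminus I}=0$. Since $\Psi^T\Ker\Phi=W^\perp$, Motzkin's theorem of the alternative shows that part (2) holds exactly when there is no such $h$ with $\tau_{A\setminus I}\ne0$. This proves the first assertion of the theorem. From now on, $x^*$ is unique.

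\begin{lemma}\label{l:P}
In the block case, \eqref{P} holds.
\end{lemma}
\begin{proof}
Let $z=\Psi^Tx$ and $z^*=\Psi^Tx^*$. We have
\begin{equation}\label{gap}
g(y)=\sum_{i\in I}\|z_i^*\|(1-\ip{e_i}{y_i}),\qquad \|y_i-e_i\|^2\le2(1-\ip{e_i}{y_i})\quad(i\in A).
\end{equation}
For $i\in I$ with $z_i\ne0$,
\[
1-\ip{e_i}{y_i}=\tfrac12\|y_i-e_i\|^2\le2\|z_i-z_i^*\|^2/\|z_i^*\|^2.
\]
The bound on $1-\ip{e_i}{y_i}$ also holds if $z_i=0$. This proves the left inequality.

Suppose that the right inequality fails. Then there is a sequence of pairs $(x,y)$, with $y$ certifying $x$, such that $p\to0$ and $\sqrt{g(y)}+\|p\|=o(t)$, where $t=\|x-x^*\|$. By \eqref{basic}, $g(y)\to0$. Along a subsequence, $y\to\hat y\in\cB$ and $(x-x^*)/t\to h\in\Ker\Phi\setminus\{0\}$. For $i\in I$,
\[
z_i-z_i^*=(\|z_i\|-\|z_i^*\|)y_i+\|z_i^*\|(y_i-e_i).
\]
The last term is $o(t)$ by \eqref{gap}, so $\Psi_i^Th\in\RR e_i$. For $i\notin I$, passing to the limit gives $\Psi_i^Th=\|\Psi_i^Th\|\hat y_i$. Hence $\hat y$ certifies $x^*+sh$ for small $s>0$, contradicting uniqueness.
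\end{proof}

\subsection{The upper bound on the error}
For each $k\ge1$, summing one vector for each $i\in A\setminus A_k$ produces
\begin{equation}\label{vk}
v^k\in K_k\quad\text{with}\quad\ip{e_i}{v^k_i}<0\ \text{ for all }i\in A\setminus A_k .
\end{equation}
If $A_k=A_{k-1}$, then for small $t>0$ the vector $\bar y+tv^k$ is a certificate whose blocks in $A\setminus A_k$ have norm less than $1$. This forces $A_k=A$. So the chain increases strictly until it reaches $A$, which takes at most $|A\setminus I|$ steps. Since $A_k=A$ implies $\cB_{k+1}=\cB$, we get $d\le|A\setminus I|+1$.

\begin{lemma}\label{l:eb}
For each $k\ge1$, $\dist(y,\cB_k)\le Cg(y)^{2^{-k}}$ on $\cY$.
\end{lemma}
\begin{proof}
We use Hoffman's bound \cite{Hof}: the distance to a nonempty polyhedron is at most a constant times the violation of its defining constraints. Put $u=y-\bar y$ and $g=g(y)$. By \eqref{gap}, $\|u_i\|^2\le-2\ip{e_i}{u_i}$ for $i\in A$, and $\|u_i\|\le Cg^{1/2}$ for $i\in A_0$.

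Suppose that $\|u_i\|\le Cg^{2^{-k}}$ for $i\in A_{k-1}$. Then Hoffman's bound gives
\[
\eta:=\dist(u,K_k)\le Cg^{2^{-k}}.
\]
For $i\in A_k$, the functional $u\mapsto\ip{e_i}{u_i}$ vanishes on $K_k$. Hence $\|u_i\|^2\le2\eta$, and so $\|u_i\|\le Cg^{2^{-k-1}}$. By induction, the bound on $\eta$ holds for every $k$.

Let $u'$ be the projection of $u$ onto $K_k$, and let $s=\eta/(\eta+\gamma)$. For $i\notin A$,
\[
\|\bar y_i+(1-s)u'_i\|\le(1-s)(1+\eta)+s(1-\gamma)=1 .
\]
So $\bar y+(1-s)u'\in\cB_k$, and this point is within $C\eta$ of $y$.
\end{proof}

Since $\Psi\cB_d=\Psi\cB$, part 1) of Lemma~\ref{l:tr} applies with $\theta=2^{-d}$. It gives $\alpha\ge\alpha_d$, which settles the case $d=1$.

\subsection{The lower bound on the error}
Let $k=d-1\ge1$. Choose $y'\in\cB_k$ with $\Psi y'\notin\Psi\cB$. By separation, there are $q$ and $\hat y\in\cB$ with
\[
\ip{\Psi y'}{q}>\sigma=\max_{y\in\cB}\ip{\Psi y}{q}=\ip{\Psi\hat y}{q}.
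\]
We build a curve that leaves $\hat y$ in the direction $y'-\hat y$ and has gap $O(t^{2^d})$.

Put $A_{-1}=\emptyset$ and $v^{-1}=-\bar y$. Let $v^0$ be the vector in Condition~\ref{c1}. Take $v^1,\dots,v^{k-1}$ from \eqref{vk}, and now set $v^k=y'-\hat y\in K_k$. All these vectors lie in $W$ and satisfy $\ip{e_i}{v_i^j}\le0$ for $i\in A$. The inequality is strict if $j<k$ and $i\notin A_j$.

Set $M_k=1$. Choose $M_{k-1},\dots,M_{-1}>0$, in this order, so large that
\[
2M_j\ip{e_i}{v_i^j}+M_{j+1}^2\|v_i^{j+1}\|^2<0\qquad\text{for all }i\in A\setminus A_j .
\]
Define
\[
u(t)=\sum_{j=-1}^kM_j\,t^{2^{k-j}}v^j .
\]

Fix $i\in A$, and let $j\le k-1$ be the largest index with $i\notin A_j$. For $j+2\le j'\le k$ we have $v_i^{j'}=0$, because $v^{j'}\in K_{j'}$ and $i\in A_{j'-1}$. Therefore, for small $t>0$,
\[
\|e_i+u_i(t)\|^2-1\le\Big(2M_j\ip{e_i}{v_i^j}+M_{j+1}^2\|v_i^{j+1}\|^2+o(1)\Big)t^{2^{k-j}}<0 .
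\]
For $i\notin A$, we have $\|\hat y_i+u_i(t)\|\le1+C't^2$ for a constant $C'$, because $\hat y+tv^k$ is a convex combination of $\hat y$ and $y'$. With $s=C't^2/\gamma$, it follows that
\[
y(t)=(1-s)(\hat y+u(t))+s\bar y\in\cY .
\]
For $i\in I$ and $j\ge0$, we have $\ip{e_i}{v_i^j}=0$. Hence $g(y(t))=(1-s)M_{-1}R(x^*)\,t^{2^d}$. Moreover, $y(t)=\hat y+t(y'-\hat y)+O(t^2)$, so $\ip{\Psi y(t)}{q}\ge\sigma+ct$. Part 2) of Lemma~\ref{l:tr}, with $\theta=2^{-d}$, gives $\alpha\le\alpha_d$.

\subsection{Every order occurs}\label{sec:ex}
\emph{Group Lasso.} Let $\Psi=\Id$, with blocks $x_j=(s_j,r_j)$ for $0\le j<d$. Put
\[
\Phi x=\Big(\sum_js_j,\ \ r_0-s_1,\ \dots,\ r_{d-2}-s_{d-1},\ \ r_{d-1}\Big).
\]
Let $x^*_0=(1,0)$, and let the other blocks of $x^*$ vanish. A feasible point has $R(x)\ge\sum_js_j=1$, with equality only if every $r_j=0$. So $x^*$ is unique.

The space $W$ consists of the vectors with $y_0=(\beta_0,\beta_1)$ and $y_j=(\beta_0-\beta_j,\beta_{j+1})$ for $j\ge1$. A certificate has $\beta_0=1$ and then, successively, $\beta_1=\dots=\beta_d=0$. So $\cB=\{\bar y\}$, $A$ contains every block, and $e_j=(1,0)$. By induction, for $1\le k\le d$, the cone $K_k$ is given by
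\[
\beta_0=\dots=\beta_k=0,\qquad\beta_j\ge0\quad(k<j<d),
\]
and $A_k=\{0,\dots,k\}$ for $k<d$. Thus $\cB_k=\bar y+K_k$ equals $\cB$ for the first time at $k=d$.

\emph{Isotropic total variation.} We use forward differences on a large grid. Choose $d$ pixel triples $\{(i,j),(i+1,j),(i,j+1)\}$, far from each other and from the boundary. For $x$ as above, let $\cT x$ be the image that vanishes off these triples and stores each block $(s,r)$ on its own triple as
\[
1+\omega,\quad1+\omega+s,\quad1+\omega+r,\qquad\text{where }\omega=-\frac{(1+\sqrt2)(s+r)}{4+2\sqrt2}.
\]
These values are positive for $x$ near $x^*$. The gradient at the corner $(i,j)$ is $(s,r)$. Every other gradient involves at most one pixel of the triple, and together they contribute
\[
2(1+\omega)+(1+\sqrt2)(2+2\omega+s+r)=4+2\sqrt2 .
\]
So near $x^*$, the total variation of $\cT x$ is $R(x)$ plus a constant.

Choose a measurement map whose kernel is the image of $\Ker\Phi$ under the linear part of $\cT$. Local minimizers of convex problems are global. Hence $\cT x^*$ is unique, and $\cT$ maps points of $\cM$ near $x^*$ to solutions of the new problem, with comparable errors and noise. The new exponent is therefore at most $\alpha_d$.

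A non-corner gradient that vanishes at $\cT x^*$ involves no pixel of a triple, so it vanishes on the whole kernel. The corresponding block of any certificate can be replaced by zero. Thus $|A\setminus I|\le d-1$ in the new problem, and its exponent is at least $\alpha_d$. \qed

\section{Proof of Theorem \ref{t2}}\label{sec:p2}
The rational exponent exists by Lemma~\ref{l:exp}. If $Y$ certifies $X$, then the singular value decomposition of $X$ shows that
\begin{equation}\label{pol}
Y|X|=X,\qquad Y^TX=|X|.
\end{equation}
Any noiseless solution $X$ is certified by $\bar Y$, so $X-X^*\in\Ker\Phi\cap T(\bar Y)$. Thus part (1) of Condition~\ref{c3} implies uniqueness.

Every $Y\in\cB$ lies in $\bar Y+\cL_{\bar r}$. Indeed, the certificate $(Y+\bar Y)/2$ preserves the norm of $v$ only if $Yv=\bar Yv$ and $\|\bar Yv\|=\|v\|$. By the minimality of $\bar r$, the matrices $Y$ and $\bar Y$ then share their first $\bar r$ columns. Since $\|Y\|_\op\le1$, they also share their first $\bar r$ rows.

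\subsection{The role of part (1)}
\begin{lemma}\label{l:Pn}
If part (1) of Condition~\ref{c3} holds, then \eqref{P} holds.
\end{lemma}
\begin{proof}
Write $X^*=\sum_{j\le r}\sigma_ju_jv_j^T$. For $Y\in\cY$,
\begin{equation}\label{gn}
2g(Y)=\sum_j\sigma_j\big(\|Yv_j-u_j\|^2+1-\|Yv_j\|^2\big).
\end{equation}
The same identity holds with $Y^T$ in place of $Y$ and with $u_j,v_j$ exchanged.

Let $Y$ certify $X$, and put $t=\|X-X^*\|$. For the left inequality we may assume $t\le1$. Then
\[
f_j:=|X|v_j-\sigma_jv_j=(|X|+\sigma_j\Id)^{-1}(X^TX-X^{*T}X^*)v_j=O(t).
\]
By \eqref{pol}, $\sigma_j(Yv_j-u_j)=(X-X^*)v_j-Yf_j=O(t)$. Also $(\Id-Y^TY)|X|=0$, so
\[
\sigma_j^2(1-\|Yv_j\|^2)=f_j^T(\Id-Y^TY)f_j=O(t^2).
\]
Hence $g(Y)=O(t^2)$.

Suppose that the right inequality fails. As in Lemma~\ref{l:P}, take a sequence with $\sqrt{g(Y)}=o(t)$, $Y\to\hat Y\in\cB$, and $(X-X^*)/t\to H\in\Ker\Phi\setminus\{0\}$. By \eqref{gn}, $Y|X^*|=X^*+o(t)$ and $Y^TX^*=|X^*|+o(t)$. Subtracting these from \eqref{pol} shows that $(|X|-|X^*|)/t$ converges to $S=\hat Y^TH$ and that $H=\hat YS$. The limit $S$ is symmetric, and its quadratic form is nonnegative on $\Ker X^*$. So $H\in T(\hat Y)$, a contradiction.
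\end{proof}

\emph{Proof of 2).} Let $0\ne H\in\Ker\Phi\cap T(Y)$ with $Y\in\cB$, and let $S=Y^TH$. Let $\Pi$ be the orthogonal projector onto $\Ker(\Id-Y^TY)$. This subspace contains the ranges of $S$ and $|X^*|$. Put $P(t)=|X^*|+tS+Mt^2\Pi$. Split a vector $v$ of the subspace as $v'+v''$, with $v'\in\Img|X^*|$ and $v''\in\Ker X^*$. Then
\[
v^TP(t)v\ge(\min_j\sigma_j-Ct)\|v'\|^2-Ct\|v'\|\|v''\|+Mt^2\|v''\|^2 .
\]
So $P(t)\succeq0$ for a large fixed $M$ and all small $t>0$. Hence $Y$ certifies $YP(t)=X^*+tH+Mt^2Y\Pi$. This point has an error of order $t$, and $p=O(t^2)$. Therefore $\alpha\le1/2$.

\subsection{The role of part (2)}
\emph{Proof of 1).} For all $U\in W$ with $\sym U\preceq0$, we claim that
\[
\dist(U,W\cap\cL_{\bar r})\le C\dist(U,\cL_r).
\]
Adding an element of $W\cap\cL_{\bar r}$ to $U$ changes neither side and preserves the constraint. So it suffices to consider unit $U$ orthogonal to $W\cap\cL_{\bar r}$. These form a compact set, on which $\dist(U,\cL_r)>0$ by part (2). This proves the claim.

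For $Y\in\cY$, the matrix $U=Y-\bar Y$ has $\sym U\preceq0$, and $\dist(U,\cL_r)\le C\sqrt{g(Y)}$ by \eqref{gn}. Thus its projection $U'$ onto $W\cap\cL_{\bar r}$ satisfies $\eta=\|U-U'\|\le C\sqrt{g(Y)}$. As in Lemma~\ref{l:eb}, $\bar Y+(1-s)U'\in\cB$ for $s=\eta/(\eta+\gamma)$. So $\dist(Y,\cB)\le C\sqrt{g(Y)}$, and Lemma~\ref{l:tr} gives $\alpha=1$.

\medskip
\emph{Proof of 3).} Let $U$ violate part (2), so that $\bar r>r$. We first claim that some $V\in W$ has $\sym V=\diag(0_r,-P)$ with $P\succ0$. Otherwise, separate the subspace $\{\sym V:V\in W\}$ from the convex set of these matrices. This gives a nonzero symmetric $S$ that is orthogonal to the subspace and has a positive semidefinite trailing block. Then $\diag(S,0)\in\Ker\Phi\cap T(\bar Y)$, contrary to part (1).

Put $Z(t)=\bar Y+tU+Mt^2V\in W$. Then $\ip{Z(t)}{X^*}=R(X^*)$. We show that $\|Z(t)\|_\op\le1+O(t^4)$ for a suitable $M$.

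Split unit vectors as $u=(u',u'')$ and $v=(v',v'')$, with $u',v'\in\RR^{\bar r}$. Let $z$ consist of the last $\bar r-r$ entries of $(u'+v')/2$, and let $\rho^2=\|u'-v'\|^2+\|u''\|^2+\|v''\|^2$. Both $u$ and $v$ are within $\rho$ of $((u'+v')/2,0)$. Using $U\in\cL_r$ and $\sym U\preceq0$, we obtain
\[
u^T\bar Yv\le1-\tfrac\gamma2\rho^2,\qquad u^TUv\le C(\rho\|z\|+\rho^2),\qquad u^TVv\le-c\|z\|^2+C\rho .
\]
Now $Ct\rho\|z\|\le\gamma\rho^2/8+2C^2t^2\|z\|^2/\gamma$, and $Ct\rho^2\le\gamma\rho^2/8$ for small $t$. With $M=2C^2/(c\gamma)$, it follows that
\[
u^TZ(t)v\le1-\tfrac\gamma4\rho^2+CMt^2\rho\le1+O(t^4).
\]

So $Y(t)=Z(t)/\max(1,\|Z(t)\|_\op)$ lies in $\cY$, has gap $O(t^4)$, and equals $\bar Y+tU+O(t^2)$. Let $q\ne0$ be the component of $U$ orthogonal to $\cL_{\bar r}$. Then $\ip{\cdot}{q}$ is constant on $\cB$, and $\ip{U}{q}>0$. Lemma~\ref{l:tr} with $\theta=1/4$ gives $\alpha\le2/3$.

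\subsection{Every rational exponent up to $2/3$ occurs}\label{sec:nex}
Fix integers $\mu\ge1$ and $\nu\ge2\mu$. For $\tau\in\RR$ and $\xi=(\xi_\mu,\dots,\xi_\nu)$, let $G(\tau,\xi)$ be the block diagonal matrix with blocks
\[
\begin{pmatrix}\tau&\xi_\mu\\ \xi_\mu&\xi_{2\mu}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\xi_{k-1}&\xi_k\\ \xi_k&\xi_{k+1}\end{pmatrix}\quad(\mu<k<\nu).
\]
It is linear in $(\tau,\xi)$. For $\xi(t)=(t^\mu,\dots,t^\nu)$ and $t>0$, we have $G(1,\xi(t))\succeq0$.

\begin{lemma}\label{l:med}
If $G(\tau,\xi)\succeq-\eta\Id$, $\tau\le1$, $0<\eta\le1$ and $|\xi_\nu|\le\eta$, then $\|\xi\|\le C\eta^{\mu/\nu}$.
\end{lemma}
\begin{proof}
Put $m_k=|\xi_k|+\eta$. The $2\times2$ determinants give $m_k\le2\sqrt{m_{k-1}m_{k+1}}$ for $\mu<k<\nu$, and $m_\mu\le3\sqrt{m_{2\mu}}$. Also $m_\nu\le2\eta$. So the numbers
\[
f_k=\log m_k-\frac k\nu\log\eta-2k(2\nu-k)
\]
satisfy $f_k<(f_{k-1}+f_{k+1})/2$ for $\mu<k<\nu$, as well as $f_\mu<f_{2\mu}/2$ and $f_\nu<0$. They cannot have a positive maximum. Hence $m_k\le C\eta^{k/\nu}$ for all $k$.
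\end{proof}

\emph{The exponent $\mu/\nu$.} Let $X(\xi)=\diag(G(1,\xi),\,1-\tr G(0,\xi))$ and $X^*=X(0)$. Choose $\Phi$ with
\[
\Ker\Phi=\{X(\xi)-X^*:\xi_\nu=0\}.
\]
These matrices have trace zero, so $\Id\in W$, and $\Id$ certifies every positive semidefinite matrix. For small $t$, the point $X(\xi(t))\in\cM$ has error at least $t^\mu$ and has $p=O(t^\nu)$.

Conversely, let $X\in\cM$ with $\|p\|\le\eps$. Then $X=X(\xi)+O(\eps)$ for some $\xi$ with $\xi_\nu=0$. By \eqref{basic},
\[
\|X(\xi)\|_*\le\|X^*\|_*+C\eps=\tr X(\xi)+C\eps,
\]
so $X(\xi)\succeq-C\eps\Id$. Lemma~\ref{l:med} gives $\|X-X^*\|\le C\eps^{\mu/\nu}$. Thus $X^*$ is unique, with exponent $\mu/\nu$. This covers the rationals in $(0,1/2]$.

\medskip
\emph{The exponent $\nu/(2\nu-\mu)$.} Choose $\Phi$ so that $W=\Img\Phi^T$ consists of the matrices
\[
Y(\tau,\xi,\zeta)=\begin{pmatrix}\tau&\zeta^T&\xi_\nu\\ \zeta&\tau\Id-G(\tau,\xi)&0\end{pmatrix}.
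\]
Let $X^*$ have a $1$ in its top left entry and zeros elsewhere. Then $g=1-\tau$, and $\bar Y=Y(1,0,0)$ is a certificate.

For $Y\in\cY$, the first row gives $\|\zeta\|^2+\xi_\nu^2\le2g$, and the middle block gives $G(\tau,\xi)\succeq-g\Id$. Lemma~\ref{l:med} with $\eta=\sqrt{2g}$, together with the boundedness of $\cY$, yields
\[
\|Y-\bar Y\|\le Cg(Y)^\theta,\qquad\theta=\frac{\mu}{2\nu}.
\]
In particular, $\cB=\{\bar Y\}$.

We next check part (1) of Condition~\ref{c3}. Let $J$ be the set of indices of the middle block other than its first index. A matrix $H\in T(\bar Y)$ is symmetric and supported on the top left index together with $J$, and $H_{JJ}\succeq0$. Suppose also that $H\perp W$. Orthogonality to every $Y(0,0,\zeta)$ gives $H_{1J}=0$. For $\xi_k=2^{k^2}$, the restriction of $G(0,\xi)$ to $J$ is positive definite, so orthogonality to $Y(0,\xi,0)$ gives $H_{JJ}=0$. Orthogonality to $\bar Y$ then gives $H=0$. So $X^*$ is unique, and \eqref{P} holds by Lemma~\ref{l:Pn}.

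Finally, for small $t>0$, the matrix $Y(1,\xi(t),0)/\sqrt{1+t^{2\nu}}$ lies in $\cY$ and has gap $O(t^{2\nu})$. One fixed entry of it differs from that of $\bar Y$ by at least $t^\mu/2$, with a fixed sign. With $t^\mu$ as the parameter, both parts of Lemma~\ref{l:tr} apply. Hence $\alpha=1/(2-2\theta)=\nu/(2\nu-\mu)$. This covers the rationals in $(1/2,2/3]$. \qed

\section{Proof of Theorem \ref{t3}}\label{sec:p3}
If $(h,\beta)\in\mathcal P$, then $x^*+th\in\cM$ for small $t>0$. Theorem~\ref{t1} with $d=1$ therefore gives $\|h\|\le C\|\Phi h\|$. We have $\|\Phi h\|\le2$ on $\cH_c$. Projecting onto $\Img\Phi$ shows that $\|\Phi h\|\le1+C_0L/2$ on $\cH_b$. So both sets are bounded.

Take $\delta$ so small that the signs of $\Psi_i^Tx$, $i\in I$, agree with those at $x^*$ whenever $x$ solves \eqref{b} or \eqref{c} with $\|w\|\le\delta$, and whenever $x\in x^*+\delta(\cH_b\cup\cH_c)$. For such $x=x^*+\delta h$, we have $(h,\beta)\in\mathcal P$ exactly when $\Phi^T\beta=\Psi y$ for some $y$ certifying $x$.

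By the optimality conditions, $x$ solves \eqref{b} if and only if $b-\Phi x=\lambda\beta/2$ for such a $\beta$. This reads $w=\delta(\Phi h+C_0\beta/2)$, which proves the claim for \eqref{b}.

For \eqref{c}, the relation $b-\Phi x=\delta\beta/\|\beta\|$ is sufficient for optimality, as shown in Lemma~\ref{l:exp}. It reads $w=\delta(\Phi h+\beta/\|\beta\|)$. If \eqref{c} is strictly feasible, the relation is also necessary, by the Karush--Kuhn--Tucker conditions; the multiplier is positive because $R(x)>0$. If \eqref{c} is not strictly feasible, its feasible set is $\{x:\Phi x=\Phi x^*\}$, and then $h=0\in\cH_c$. \qed

\end{document}
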